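# A short proof of Spiro's formula for the Ricci tensor in cohomogeneity one

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Let a compact connected semisimple group $G$ act by holomorphic isometries on a compact connected Kähler manifold $M$ of complex dimension $n$. Assume that the principal, or *regular*, orbits are real hypersurfaces. Spiro's K-manifolds are of this kind.

Spiro's main theorem [S, Theorem 5.1] gives the Ricci tensor of $M$ explicitly. It rests on his construction of "optimal" transversal curves and bases, and on his description of invariant forms by curves in $\mathfrak g$ [S, Proposition 1.1]. Numbering refers to the arXiv version. The proof uses the structure theory of Huckleberry and Snow [HS], the classification of homogeneous CR manifolds by Alekseevsky and Spiro [AS], and repeated inspection of the resulting table.

The other proofs I know cover subclasses.

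- Podestà and Spiro [PS] treat the standard type, and Alekseevsky and Zuddas [AZ] simplified their proof.
- Gadea, González-Dávila and Mykytyuk [GGM] treat tangent bundles of symmetric spaces.
- Delcroix [D] computes curvature forms on horosymmetric spaces of any rank. Applying this here requires Akhiezer's classification [A], and not every case is horosymmetric.

**What is new.** The Ricci form of every such $M$ is obtained from one divergence computation, with no adapted basis (Theorem 1). Optimal bases are then constructed directly from the positivity of the Kähler form (Theorem 3). Spiro's formula follows by evaluating a trace, and one of its sums turns out to vanish (Theorem 4).

No result of the papers above is used. The tools are the principal orbit theorem, the local formula for the Ricci form, and elementary Lie theory, including the four root systems of rank two.

Two auxiliary claims of the arXiv version of [S] are false as stated: that optimal bases always exist, and the converse part of Proposition 1.1. I prove sharp versions of both and give counterexamples in §7. The abstract of the journal version also allows for exceptions. Theorem 5.1 of [S] is proved with no added hypothesis.

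**Borrowed ideas.** The curve and the shape of the optimal bases are Spiro's. The relation between the Ricci form and divergence is classical, and Theorem 1 extends Koszul's homogeneous trace formula [K]. Spiro's representatives are identified with moment maps in [PS2]. The dichotomy for $\mathfrak a$ in §4 is from [PS].

## 2. Statements

Let $B$ be the Killing form, extended bilinearly to $\mathfrak g^{\mathbb C}$. The symbol $\perp$ refers to $B$. A bar denotes conjugation with respect to $\mathfrak g$, and $(V,W)=-B(V,\bar W)$. As in [S], we put $\omega=\langle\cdot,J\cdot\rangle$ and $\rho=\operatorname{Ric}(\cdot,J\cdot)$. The Killing field of $Y\in\mathfrak g$ is $\hat Y$. The action extends holomorphically to $G^{\mathbb C}$.

Let $p$ be a regular point with stabilizer $L$. There is an orthogonal decomposition
$$\mathfrak g=\mathfrak l\oplus\mathbb RZ\oplus\mathfrak m,\tag{1}$$
where $\mathfrak m$ corresponds to the maximal complex subspace of $T_p(Gp)$. Put
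$$\eta_t=\exp(itZ)\,p,\qquad A=\operatorname{ad}(iZ),\qquad \zeta(Y)=\frac{B(Y,Z)}{B(Z,Z)}.$$
Thus $\eta'=J\hat Z$. The isotropy algebra of $\eta_t$ in $\mathfrak g^{\mathbb C}$ is $\mathfrak h_t=e^{tA}\mathfrak h_0$.

**Theorem 1.**

(a) *The curve $\eta$ meets every regular orbit. At each regular $\eta_t$ it is transversal to the orbit, the stabilizer is $L$, and the decomposition (1) is the same.*

(b) *A closed invariant 2-form $\varpi$ on $M$ is determined by its representative, the unique curve $Z_\varpi:\mathbb R\to\mathfrak g$ with*
$$\varpi_{\eta_t}(\hat X,\hat Y)=B(Z_\varpi(t),[X,Y]).\tag{2}$$

(c) *For regular $\eta_t$, let $J_t$ be the induced complex structure on $\mathfrak m$, extended by zero on $\mathfrak l+\mathbb RZ$. Fix a basis $(Y_k)$ of $\mathfrak l^\perp$ and put $v(t)=|\omega^n(\eta_t',\hat Y_1,\dots,\hat Y_{2n-1})|$. Then, for all $Y\in\mathfrak g$,*
$$\boxed{\,2B(Z_\rho(t),Y)=\operatorname{tr}(J_t\circ\operatorname{ad}Y)+\frac{v'(t)}{v(t)}\,\zeta(Y).\,}\tag{3}$$

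We shall see that $\eta_t$ is non-regular for at most one $t$. **If there is such a value, we translate it to $t=0$.** These curves are Spiro's optimal transversal curves. We shall also see that $\mathfrak t=\mathfrak t_{\mathfrak l}+\mathbb RZ$ is a Cartan subalgebra of $\mathfrak g$ for any Cartan subalgebra $\mathfrak t_{\mathfrak l}$ of $\mathfrak l$.

**Theorem 2.** *The algebra $\mathfrak a=C_{\mathfrak g}(\mathfrak l)\cap\mathfrak l^\perp$ is $\mathbb RZ$ or $\mathfrak{su}_2$. Every closed invariant $(1,1)$-form on $M$ has a representative*
$$Z_\varpi(t)=f_\varpi(t)Z+I_\varpi+\frac{C_\varpi}{\cosh ct}X_0,\qquad I_\varpi\in\mathfrak z(\mathfrak l),\quad C_\varpi\in\mathbb R.\tag{4}$$
*The last term occurs only if $\mathfrak a\cong\mathfrak{su}_2$ and $\eta_0$ is non-regular. In that case $c$ is the positive eigenvalue of $A$ on $\mathfrak a^{\mathbb C}$, and $X_0\in\mathfrak a\cap\mathfrak m$ fixes $\eta_0$ and has the length of $Z$. Moreover,*
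$$v=\mathrm{const}\cdot|r'|\prod_\alpha|\alpha(I_\omega+rZ)|.\tag{5}$$
*Here $\alpha$ runs over the roots of $\mathfrak m^{\mathbb C}$ up to sign. We set $r=f_\omega$ if $C_\omega=0$, and $r=(f_\omega^2+C_\omega^2/\cosh^2ct)^{1/2}$ otherwise.*

Formulas (3) and (5) express $Z_\rho$ through $Z_\omega$ on every $M$.

### Optimal bases

Let $H_\alpha$ be $B$-dual to the root $\alpha$. Take unit root vectors $E_\alpha=(F_\alpha-iG_\alpha)/\sqrt2$, with $F_\alpha,G_\alpha\in\mathfrak g$ and $E_{-\alpha}=-\bar E_\alpha$. Then $[F_\alpha,G_\alpha]=iH_\alpha$.

Spiro's bases are built from the following normal form, which is the conjugate of [S, (3.8)] with signs absorbed into the root vectors. The roots of $\mathfrak m^{\mathbb C}$ split as $\pm R_F\sqcup\pm R'$, and $R_F$ carries an involution $\alpha\mapsto\alpha^d$. For $\alpha\in R_F$ one has $\alpha(iZ)>0$ and $(\alpha+\alpha^d)|_{\mathfrak t_{\mathfrak l}}=0$. Finally, for suitable phases of the $E_\alpha$,
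$$\mathfrak h_t=\mathfrak l^{\mathbb C}\oplus\bigoplus_{\alpha\in R_F}\mathbb C\big(e^{\ell_\alpha t}e_\alpha-e^{-\ell_\alpha t}\bar e_{\alpha^d}\big)\oplus\bigoplus_{\beta\in R'}\mathbb CE_{-\beta},\tag{N}$$
where $\ell_\alpha=\frac12(\alpha+\alpha^d)(iZ)$ and $e_\alpha$ is a positive multiple of $E_\alpha$.

Put $N=|R_F|$. The *optimal basis* consists of $F_0=Z$, the following vectors $F_1,\dots,F_{n-1}$, and the analogous $G_1,\dots,G_{n-1}$:

- for each pair $\alpha\ne\alpha^d$, first $(F_\alpha+F_{\alpha^d})/\sqrt2$ and then $(F_\alpha-F_{\alpha^d})/\sqrt2$;
- $F_\alpha$ if $\alpha=\alpha^d$, which holds for at most one root;
- $F_j=F_{\beta_j}$ for $j>N$, where $\beta_j$ runs through $R'$.

For $1\le i\le N$, let $\ell_i$ be the corresponding $\ell_\alpha$. Put $\lambda_i=-\coth\ell_it$ for odd $i$ and $\lambda_i=-\tanh\ell_it$ for even $i$. If the basis is formed from the $e_\alpha$ instead of the $E_\alpha$, then sums and differences of the generators in (N) give
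$$J_tF_i=\lambda_iG_i\quad(1\le i\le N),\qquad J_tF_j=G_j\quad(j>N).\tag{6}$$
By (13) below, one can take $e_\alpha=E_\alpha$ unless $\alpha(iZ)\neq\alpha^d(iZ)$. The extra scaling is needed in the $\mathfrak{so}_7$ row of Spiro's table.

**Theorem 3.** *Let $\mathfrak k=\mathfrak g\cap\mathfrak h_0$ and $\mathfrak q=\mathfrak g\cap\mathfrak h_0^\perp$. An optimal basis exists if and only if $\mathfrak k+\mathfrak q$ is a subalgebra. In that case all $\ell_\alpha$ lie in $\{1,2\}$ after rescaling $Z$.*

*The condition holds whenever $C_\omega=0$. In particular it holds if $\dim\mathfrak a=1$, or if $M$ is standard, meaning that it has two complex singular orbits.*

**Theorem 4 (Spiro's formula).** *Given an optimal basis, put $Z^\kappa=\sum_{\beta\in R'}iH_\beta$. At every regular $\eta_t$,*
$$Z_\rho=\Big(\frac{v'}{2v}-\sum_{i=1}^N\ell_i\coth2\ell_it\Big)\frac{Z}{B(Z,Z)}+Z^\kappa.\tag{7}$$
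*Let $h=\log|\omega^n(\hat F_0,J\hat F_0,\dots,\hat F_{n-1},J\hat F_{n-1})|$. For $E\in\mathfrak m$ and $Y=[E,J_tE]$,*
$$\begin{aligned}\rho(\hat E,J\hat E)={}&\zeta(Y)\Big\{\frac{h'}2+\sum_{i=1}^N\frac{\ell_i}{\lambda_i}+\sum_{j>N}\beta_j(iZ)\Big\}\\&+\sum_{i=1}^N\frac1{\lambda_i}B\big(Y_{\mathfrak l+\mathfrak m},[F_i,G_i]_{\mathfrak l+\mathfrak m}\big)+\sum_{j>N}B\big(iH_{\beta_j},Y_{\mathfrak z(\mathfrak l)}\big),\end{aligned}\tag{8}$$
*where subscripts denote orthogonal projections. The first sum in the second line vanishes term by term.*

Since $1/\lambda_i=-\tanh^{(-1)^{i+1}}(\ell_it)$, formula (8) is exactly [S, (5.1)–(5.4)].

## 3. Proof of Theorem 1

**(a)** At $p$, the complex isotropy algebra is
$$\mathfrak h=\mathfrak l^{\mathbb C}\oplus\{E+iJE:E\in\mathfrak m\},$$
so $\mathbb RZ=\mathfrak g\cap\mathfrak h^\perp$. The group $L$ preserves this line. It acts trivially on $T_pM/T_p(Gp)$, which is spanned by $J\hat Z$. Hence $L$ fixes $Z$, and therefore fixes $\eta$ pointwise.

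Since $e^{tA}$ preserves $B$ and $Z$, we have
$$Z\perp\mathfrak h_t\quad\text{for all }t.\tag{9}$$
So the construction started at any regular $\eta_t$ gives the same line $\mathbb RZ$ and the same curve. This proves transversality and the constancy of $L$ and $\mathfrak m$.

It also shows that, as $p$ varies, the sets $G\eta(\mathbb R)\cap M_{\rm reg}$ partition $M_{\rm reg}$. They are open by transversality, and $M_{\rm reg}/G$ is connected. So there is only one of them.

**(b)** Cartan's formula gives $d(\varpi(\hat X,\hat Y))=\iota_{\widehat{[X,Y]}}\varpi$. As $\mathfrak g=[\mathfrak g,\mathfrak g]$, each $Y$ has a unique function $\mu_Y$ of mean zero with $d\mu_Y=\iota_{\hat Y}\varpi$. By uniqueness $\mu$ is equivariant, so $\varpi(\hat X,\hat Y)=-\hat X\mu_Y=\mu_{[X,Y]}$.

Define $Z_\varpi$ by $B(Z_\varpi(t),Y)=\mu_Y(\eta_t)$. Then (2) holds, the stabilizer of $\eta_t$ fixes $Z_\varpi(t)$, and
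$$\varpi(\hat Y,\eta_t')=B(Z_\varpi'(t),Y).\tag{10}$$
By (a), equations (2) and (10) determine $\varpi$ on the dense set $M_{\rm reg}$.

**(c)** First we show that $\mu_Y=\frac12\operatorname{div}J\hat Y$ for $\varpi=\rho$. In holomorphic coordinates let $e^\varphi$ be the volume density, so that $\rho=i\partial\bar\partial\varphi$ in our sign convention. Write $\hat Y=\xi+\bar\xi$ with $\xi$ holomorphic, and put $u=i(\sum_j\partial_j\xi^j+\xi\varphi)$.

Since $\operatorname{div}\hat Y=0$, the function $u$ is real and equals $\frac12\operatorname{div}J\hat Y$. In particular it has mean zero. Also $\bar\partial u=\iota_\xi\rho$, and adding the conjugate gives $du=\iota_{\hat Y}\rho$.

Now let $T$ be a short interval of regular parameters, and consider the map $G\times T\to M$, $(g,t)\mapsto g\eta_t$. It pushes $v(t)\,dg\,dt$ forward to a constant multiple of the Riemannian measure on its image. In the left trivialization of $TG$, the field $J\hat Y$ has the $L$-invariant lift
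$$J_t(\operatorname{Ad}_{g^{-1}}Y)+\zeta(\operatorname{Ad}_{g^{-1}}Y)\,\partial_t .$$
We may therefore compute the divergence upstairs. Left-invariant fields are divergence free, and the differential of $g\mapsto\operatorname{Ad}_{g^{-1}}Y$ at the identity is $\operatorname{ad}Y$. So the divergence at $(1,t)$ is $\operatorname{tr}(J_t\operatorname{ad}Y)+\zeta(Y)v'/v$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** *Let $K$ be the stabilizer of $\eta_t$. Write its Lie algebra orthogonally as $\mathfrak k=\mathfrak l\oplus\mathfrak u$, and put $\mathfrak q=\mathfrak g\cap\mathfrak h_t^\perp$. Then $\operatorname{ad}Z$ is injective on $\mathfrak u$, and*
$$\mathfrak q=\mathbb RZ\oplus[Z,\mathfrak u].$$
*If $\eta_t$ is non-regular, then $K$ is transitive on the sphere of $\mathfrak q$ through $Z$.*

*Proof.* An element of $K$ that fixes $Z$ fixes all of $\eta$, and so lies in $L$. This gives injectivity.

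We have $\mathfrak k^{\mathbb C}=\mathfrak h_t\cap\bar{\mathfrak h}_t$ and $\mathfrak q^{\mathbb C}=(\mathfrak h_t+\bar{\mathfrak h}_t)^\perp$. Hence $\dim\mathfrak q-\dim\mathfrak k$ is independent of $t$, and $\dim\mathfrak q=1+\dim\mathfrak u$. The space $\mathfrak q$ is $K$-invariant and contains $Z$, so the formula follows.

The orbit $KZ$ is thus open and closed in its sphere. If $\mathfrak u\ne0$, the sphere is connected. If $\mathfrak u=0$ and $K\ne L$, the orbit is $\{\pm Z\}$. ∎

Put $f_\varpi=\zeta(Z_\varpi)$. At a non-regular $\eta_t$, some element fixes $Z_\omega(t)$ and reverses $Z$, so $f_\omega(t)=0$. By (10), $f_\omega'B(Z,Z)=-|\hat Z|^2$, and $\hat Z\neq0$ along $\eta$ by (9). Thus $f_\omega'>0$, and there is at most one non-regular parameter.

**The algebra $\mathfrak a$.** The restriction of $\omega$ to a hypersurface has a one-dimensional kernel. By (2), at a regular point the centralizer of $Z_\omega(t)$ therefore contains $\mathfrak l$ with codimension one. It also contains a Cartan subalgebra of $\mathfrak g$, so $\operatorname{rk}\mathfrak g\le\operatorname{rk}\mathfrak l+1$.

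The subalgebra $\mathfrak a$ commutes with $\mathfrak l$ and contains $Z$. Hence it has rank one, so it is $\mathbb RZ$ or $\mathfrak{su}_2$. It also follows that $\mathfrak t$ is a Cartan subalgebra.

**A conservation law.** Extend $Y\mapsto\hat Y$ complex linearly, with values in $TM\otimes\mathbb C$. Then $V\in\mathfrak h_t$ exactly when $\hat V$ has type $(0,1)$ at $\eta_t$. For $V\in\mathfrak h_0$ and $V_t=e^{tA}V$, equations (2) and (10) give
$$\frac d{dt}B(Z_\varpi(t),V_t)=-i\,\varpi(\hat V_t,\hat Z+iJ\hat Z)=0,\tag{11}$$
because $\varpi$ has type $(1,1)$.

Since $L$ fixes $Z_\varpi(t)$, this vector lies in $\mathfrak z(\mathfrak l)\oplus\mathfrak a$. Taking $V\in\mathfrak l$ in (11) shows that its first component is constant. This proves (4) if $\mathfrak a=\mathbb RZ$.

Otherwise write $(\mathfrak a\cap\mathfrak m)^{\mathbb C}=\mathbb CE\oplus\mathbb C\bar E$ with $AE=cE$. This plane is the $\mathfrak l$-fixed part of $\mathfrak m^{\mathbb C}$, so it is $J_t$-invariant for regular $\eta_t$. Hence $\mathfrak h_t$ contains a nonzero vector $V_t=ae^{ct}E+be^{-ct}\bar E$. The function $z(t)=B(Z_\varpi(t),E)$ is bounded because $M$ is compact, and (11) says that
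$$ae^{ct}z+be^{-ct}\bar z\quad\text{is constant.}$$

If $ab=0$, boundedness forces $z=0$.

If $ab\ne0$, the two coefficients of $V_t$ have equal modulus for some $t$. There $\mathbb CV_t$ contains a real vector $X_0\neq0$, so $\eta_t$ is non-regular and $t=0$. Adjusting $E$ and $V$ by scalars, we may assume $a=b=1$ and $X_0=E+\bar E$. Then $\cosh(ct)\operatorname{Re}z+i\sinh(ct)\operatorname{Im}z$ is constant. So $z$ is a real constant divided by $\cosh ct$, which proves (4).

**The volume.** Suppose $C_\omega=0$. By (2) and (10), the planes spanned by $(\hat Z,\eta')$ and by the pairs $(\hat F_\alpha,\hat G_\alpha)$ are mutually $\omega$-orthogonal. On these pairs $\omega$ takes the values $r'B(Z,Z)$ and $i\alpha(I_\omega+rZ)$. This gives (5).

If $C_\omega\ne0$, choose $g(t)\in\exp\mathfrak a$ smoothly with $\operatorname{Ad}_{g(t)}Z_\omega(t)=I_\omega+rZ$. Replacing $\eta_t$ by $g(t)\eta_t$ does not change $v$, because $\operatorname{Ad}_{g(t)}$ is orthogonal on $\mathfrak l^\perp$ and the extra velocity is tangent to the orbit. The same computation then applies. ∎

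## 5. Proof of Theorem 3

Use the notation of Lemma 5 at $t=0$. Put $\mathfrak n=\mathfrak h_0\cap(\mathfrak k^{\mathbb C})^\perp$. Then $\mathfrak h_0=\mathfrak k^{\mathbb C}\oplus\mathfrak n$, and there is an orthogonal decomposition
$$\mathfrak g^{\mathbb C}=\mathfrak k^{\mathbb C}\oplus\mathfrak q^{\mathbb C}\oplus(\mathfrak n\oplus\bar{\mathfrak n}).$$
For $V\in\mathfrak h_t$, equation (2) gives
$$([iZ_\omega(t),V],V)=|\hat V|^2.\tag{12}$$
This is positive unless $V\in\mathfrak h_t\cap\bar{\mathfrak h}_t$.

### Step 1: $B(\mathfrak n,\mathfrak n)=0$

Let $\nu=I_\omega+C_\omega X_0\in\mathfrak k$. Then $\mathfrak n=[\nu,\mathfrak n]\oplus\mathfrak n_0$, where $\mathfrak n_0$ is the kernel of $\operatorname{ad}\nu$ on $\mathfrak n$. By (9) and the type of $\omega$,
$$B([\nu,\mathfrak n],\mathfrak n)=B(Z_\omega(0),[\mathfrak n,\mathfrak n])=0.$$
It remains to show that $\mathfrak n_0$ is isotropic. If $\eta_0$ is non-regular, then $\nu=Z_\omega(0)$, and (12) gives $\mathfrak n_0=0$.

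Otherwise every $\eta_t$ is regular and $\nu=I_\omega$. Decompose a nonzero $V\in\mathfrak n_0$ as $\sum V^{(a)}$, where $AV^{(a)}=aV^{(a)}$. Applying (12) to $e^{tA}V$ gives
$$f_\omega(t)\sum_a a\,e^{2at}|V^{(a)}|^2>0\quad\text{for all }t.$$
So $f_\omega$ has constant sign, say positive; the other case is symmetric. Letting $t\to-\infty$ gives $V^{(a)}=0$ for $a<0$. Also $V^{(0)}=0$, because it commutes with $Z_\omega(0)$ and $\omega$ is nondegenerate on $\mathfrak m$. Thus $\mathfrak n_0$ lies in the sum of the positive eigenspaces of $A$, which is isotropic.

### Step 2: the subalgebra condition

If $\eta_0$ is regular, then $\mathfrak k+\mathfrak q=\mathfrak l+\mathbb RZ$ is a subalgebra. This covers standard $M$, because a complex $G$-orbit is $G^{\mathbb C}$-invariant and cannot meet the open orbit $G^{\mathbb C}p$.

Suppose now that $\eta_0$ is non-regular. If $C_\omega=0$, then $\nu=I_\omega=Z_\omega(0)$ commutes with $\mathfrak k$ and $Z$, hence with $\mathfrak q$. By Step 1, $\operatorname{ad}\nu$ is invertible on $\mathfrak n\oplus\bar{\mathfrak n}$. So $\mathfrak k+\mathfrak q$ is the centralizer of $\nu$, and is a subalgebra.

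For necessity, assume (N). Then $\mathfrak u^{\mathbb C}$ is spanned by the $e_\alpha-\bar e_{\alpha^d}$, and $\mathfrak n$ by the $E_{-\beta}$. So $Z$ normalizes $\mathfrak k+\mathfrak q$. The group $K$ also normalizes it, and hence so does all of $\mathfrak q$, by Lemma 5. Thus $\mathfrak k+\mathfrak q$ is a subalgebra.

### Step 3: construction of (N)

Assume that $\mathfrak k+\mathfrak q$ is a subalgebra. It contains $\mathfrak t$, so $\mathfrak t$ preserves both $\mathfrak n\oplus\bar{\mathfrak n}$ and
$$\mathfrak m_F:=\mathfrak m\cap(\mathfrak k+\mathfrak q)=\mathfrak u\oplus[Z,\mathfrak u].$$

By Step 1, $\mathfrak n$ is its own orthogonal space in $\mathfrak n\oplus\bar{\mathfrak n}$. By (9), $B([Z,\mathfrak n],\mathfrak n)=0$. Hence $[Z,\mathfrak n]\subset\mathfrak n$, and $\mathfrak n$ is a sum of root spaces $\mathbb CE_{-\beta}$. This defines $R'$.

The map $\operatorname{ad}Z$ is injective on $\mathfrak m_F$, since its kernel there is orthogonal to $[Z,\mathfrak u]$ and so lies in $\mathfrak u$.

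*Claim.* The space $\mathfrak m_F^{\mathbb C}$ is a direct sum of planes, permuted by conjugation. Each plane is spanned by two root vectors and has a basis $V,AV$ with $V\in\mathfrak u^{\mathbb C}$.

Let $W$ be a weight space of $\mathfrak t_{\mathfrak l}$ in $\mathfrak m_F^{\mathbb C}$, and put $U=W\cap\mathfrak u^{\mathbb C}$. Then $W=U\oplus AU$ has even dimension. Its roots are collinear, so they lie in a root system of rank at most two. Thus either $W$ is a plane, as required, or its roots form a string $\delta,\delta+\sigma,\delta+2\sigma,\delta+3\sigma$ in a system of type $G_2$.

In the latter case $H_\sigma\in\mathbb CZ$. The subalgebra $(\mathfrak k+\mathfrak q)^{\mathbb C}$ contains $W$ and $\bar W$, hence also $E_{\pm\sigma}$ and $E_{\pm\tau}$, where $\tau=2\delta+3\sigma$. Since $\tau\perp\sigma$, the vectors $E_{\pm\tau}$ commute with $Z$ and so lie in $\mathfrak l^{\mathbb C}$.

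The zero weight space $\mathbb CE_\sigma+\mathbb CE_{-\sigma}$ contains some nonzero $X\in\mathfrak u$. The operator $\operatorname{ad}X$ preserves $U$, and has simple spectrum on the irreducible $\mathfrak{sl}_2(\sigma)$-module $W$. The map $\operatorname{ad}E_{-\tau}$ commutes with $\operatorname{ad}X$ and carries $U$ isomorphically onto $\bar U$. So the spectrum of $\operatorname{ad}X$ on $U$ is symmetric about zero.

The rotation $\exp(s\operatorname{ad}Z)$ that sends $X$ to $-X$ exchanges opposite eigenlines, and therefore preserves $U$. Its eigenspaces in $W$ have roots $\{\delta,\delta+2\sigma\}$ and $\{\delta+\sigma,\delta+3\sigma\}$. These are the required planes, and the claim is proved.

In each plane write $V=e_\alpha-\bar e_{\alpha^d}$, where $\alpha$ and $-\alpha^d$ are its two roots. Since $AV\in\mathfrak q^{\mathbb C}$, we have $(AV,V)=0$, that is,
$$\alpha(iZ)\,|e_\alpha|^2=\alpha^d(iZ)\,|e_{\alpha^d}|^2.\tag{13}$$
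As $AV\ne0$, both sides are nonzero, and we label the roots so that both are positive. This defines $R_F$ and its involution.

In the conjugate plane use the generator $-\bar V=e_{\alpha^d}-\bar e_\alpha$. If a plane is self-conjugate, choose $V=-\bar V$. The $e_\alpha$ are then consistently defined, and applying $e^{tA}$ gives (N).

### Step 4: the numbers $\ell_\alpha$

Fix $\alpha\in R_F$, and put $g=\exp(\pi Z/\ell_\alpha)$ and $\theta=\operatorname{Ad}_g$. The power $\theta^k$ preserves the line $\mathbb C(e_\gamma-\bar e_{\gamma^d})$ exactly when $k\ell_\gamma/\ell_\alpha\in\mathbb Z$. In particular $\mathfrak u'=\mathfrak u\cap\theta\mathfrak u\neq0$.

The compact group $K\cap gKg^{-1}$ has Lie algebra $\mathfrak l+\mathfrak u'$ and preserves $\mathfrak q\cap\theta\mathfrak q=\mathbb RZ\oplus[Z,\mathfrak u']$. As in Lemma 5, it is transitive on the sphere through $Z$, so it contains an element $w$ reversing $Z$. Then
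$$\theta\mathfrak k=w\theta\mathfrak k=\theta^{-1}w\mathfrak k=\theta^{-1}\mathfrak k.$$
Thus $\theta^2$ preserves $\mathfrak u$, and $2\ell_\gamma/\ell_\alpha\in\mathbb Z$ for all $\alpha,\gamma$. By symmetry every ratio $\ell_\gamma/\ell_\alpha$ is $\frac12$, $1$ or $2$. Rescale $Z$ so that the smallest $\ell_\alpha$ is $1$. ∎

## 6. Proof of Theorem 4

We evaluate the trace in (3) on root vectors. Since $J_t=-i$ on $\mathfrak h_t\cap\mathfrak m^{\mathbb C}$ and $J_t=i$ on its conjugate, (N) gives
$$J_tE_\beta=iE_\beta,\qquad J_te_\alpha=-i\coth(2\ell_\alpha t)\,e_\alpha+\frac{i}{\sinh2\ell_\alpha t}\,\bar e_{\alpha^d}.$$
The diagonal entry of $\operatorname{ad}Y\circ J_t$ at $E_\beta$ is $B(Y,iH_\beta)$. At $e_\alpha$ it is
$$-\coth(2\ell_\alpha t)\,B(Y,iH_\alpha)-\frac{i\,B(Y,[\bar e_{\alpha^d},\bar e_\alpha])}{|e_\alpha|^2\sinh2\ell_\alpha t}.$$
The entries at the conjugate vectors are the conjugate numbers.

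The last terms for $\alpha$ and $\alpha^d$ cancel. Indeed, they vanish unless $\sigma=\alpha+\alpha^d$ is a root. In that case $H_\sigma$ is a positive multiple of $iZ$, so the Cartan integers $\langle\alpha,\sigma^\vee\rangle$ and $\langle\alpha^d,\sigma^\vee\rangle$ are positive. Their sum is $2$, so they are equal, and (13) gives $|e_\alpha|=|e_{\alpha^d}|$.

Since $\alpha+\alpha^d$ vanishes on $\mathfrak t_{\mathfrak l}$,
$$\tfrac i2(H_\alpha+H_{\alpha^d})=\ell_\alpha Z/B(Z,Z).\tag{14}$$
Summing the diagonal entries in (3) now gives (7).

To pass to (8), note that rescaling the root vectors by positive constants changes $h$ only by a constant. So (6) gives
$$h=\log v+\sum_{i=1}^N\log|\lambda_i|+\mathrm{const}.$$
For both $\lambda=-\coth\ell t$ and $\lambda=-\tanh\ell t$ we have
$$-\ell\coth2\ell t=\frac{\lambda'}{2\lambda}+\frac\ell\lambda .$$
Hence the bracket in (7) equals $h'/2+\sum\ell_i/\lambda_i$.

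By (7), the vector $Z^\kappa\in\mathfrak t$ commutes with $\mathfrak l$, so it lies in $\mathfrak z(\mathfrak l)+\mathbb RZ$. Pairing (7) with $Y=[E,J_tE]$ therefore gives (8) without the first sum in its second line.

It remains to show that $[F_i,G_i]\in\mathbb RZ$ for $1\le i\le N$. Let $\alpha\ne\alpha^d$ and $V=e_\alpha-\bar e_{\alpha^d}$. Then
$$2\ell_\alpha[e_\alpha,\bar e_{\alpha^d}]=[V,AV]\in[\mathfrak k^{\mathbb C},\mathfrak q^{\mathbb C}]\subset\mathfrak q^{\mathbb C}.$$
The space $\mathfrak q^{\mathbb C}$ is spanned by $Z$ and the vectors $A(e_\gamma-\bar e_{\gamma^d})$, so it contains no root vector. Hence $[e_\alpha,\bar e_{\alpha^d}]=0$. It follows that $[F_i,G_i]=\frac i2(H_\alpha+H_{\alpha^d})$, which also holds when $\alpha=\alpha^d$. By (14), this lies in $\mathbb RZ$. ∎

## 7. The two corrections

**Optimal bases need not exist.** Let $G=\mathrm{Sp}(2)$ act on the five-dimensional manifold of flags $V_1\subset V_2\subset\mathbb C^4$, where $\dim V_k=k$. At a flag whose plane $V_2$ is a quaternionic line, the complex isotropy algebra is $\mathfrak b\oplus\mathfrak{sl}_2$, with $\mathfrak b$ a Borel subalgebra of $\mathfrak{sl}_2$. So the complex orbit is open, and
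$$\mathfrak k=\mathfrak u(1)\oplus\mathfrak{sp}(1),\qquad\mathfrak q=(\mathfrak{sp}(1)\oplus\mathfrak{sp}(1))^\perp\cong\mathbb H.$$
The slice representation is $\mathfrak q$, and it is transitive on spheres. Thus the action has cohomogeneity one, and this flag is the point $\eta_0$ of a curve $\eta$.

However, $[\mathfrak q,\mathfrak q]=\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$ is not contained in $\mathfrak k+\mathfrak q$. By Theorem 3 there is no optimal basis. Formulas (3)–(5) still give the Ricci form.

**The converse of Theorem 2.** Let $T=\mathbb R$ if $\eta_0$ is regular, and $T=(0,\infty)$ otherwise. Then $G/L\times T\to M_{\rm reg}$ is a diffeomorphism. It is onto by Theorem 1(a) and Lemma 5. For injectivity, suppose $g\eta_t=\eta_s$ with $s,t\in T$. Then $\operatorname{Ad}_gZ=\pm Z$. The plus sign gives $f_\omega(s)=f_\omega(t)$, so $s=t$. The minus sign would make $\eta_{(s+t)/2}$ non-regular, which is impossible.

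Let $S:T\to\mathfrak g$ be an $L$-fixed curve of the form (4), with constants $I$ and $C$. The form $-d\,B(S(t),g^{-1}dg)$ on $G\times T$ descends to $M_{\rm reg}$, because $S$ is $L$-fixed and $S'\perp\mathfrak l$. It is the unique closed invariant 2-form with representative $S$.

By (2) and the first equality in (11), this form has type $(1,1)$ exactly when the functional $B(S(t),e^{tA}\,\cdot\,)$ on $\mathfrak h_0$ is independent of $t$ and kills $[\mathfrak h_0,\mathfrak h_0]$. The functional sees only the $\mathfrak l$-fixed part of $\mathfrak h_0$, where it is constant by the computation in §4. So the exact condition is
$$B(I+CX_0,[\mathfrak h_0,\mathfrak h_0])=0.$$
This condition is omitted in [S, Proposition 1.1], and it is not automatic. For $\mathrm{SO}(4)$ acting on the quadric $Q^3$, the algebra $\mathfrak h_0=\mathfrak{so}_3(\mathbb C)$ is perfect. The condition then forces $I=0$, although $\mathfrak z(\mathfrak l)=\mathfrak{so}_2$.
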